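\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{appexample}{Example}[section]

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}
\numberwithin{equation}{section}

\begin{document}
\title[Lower Bound Theorems beyond Additive Norms]{Lower Bound Theorems for Positive Operator Semigroups beyond Additive Norms}
\author{Claude}
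\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that each positive orbit of a bounded positive semigroup asymptotically dominates a positive vector of comparable norm. Gl\"uck and Wolff showed that the semigroup converges strongly if the space is a projection band in its bidual and its norm is additive on the cone. We remove the additivity and weaken the band condition. For additive norms we find the weakest hypothesis which passes to subcones and implies convergence. We also determine all Banach lattices on whose closed sublattices the theorem holds. A Markov semigroup on a space with compact order intervals answers three open problems of Gl\"uck and Wolff in the negative.
\end{abstract}

\maketitle

\section{Introduction}

This article asks on which ordered Banach spaces lower bounds force a positive semigroup to converge. The prototype is the theorem of Lasota and Yorke \cite{LY} for Markov semigroups on $L^1$, in which one lower bound serves all normalised positive orbits. Gerlach and Gl\"uck \cite[Theorem~1.1]{GG} allowed the bound to depend on the orbit. Gl\"uck and Wolff \cite[Theorem~4.4.5]{GW} carried this over to ordered Banach spaces $X$ with two properties: $X$ is an \emph{AN--space} (the cone is generating and the norm is additive on it), and $X$ is a projection band in $X''$. We go further in three directions.

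\subsubsection*{(1) Convergence without additivity}
Theorem~\ref{thm:main} shows that the first property is superfluous and that the second can be relaxed. The lower bound theorem thus holds on all KB-spaces, on all reflexive spaces with normal generating cone, on commutative and non-commutative $L^p$ for $1\le p<\infty$, on $c_0$, and on the self-adjoint compact operators on a Hilbert space. On the same spaces, individual \emph{mean} lower bounds imply mean ergodicity. Earlier results on lattices other than $L^1$, see \cite[Section~6]{GG} and \cite{EO}, work with an auxiliary positive functional. We use only the given norm.

\subsubsection*{(2) The optimal hypothesis on AN--spaces}
Open Problems 4.4.7, 4.5.3 and 4.5.6 of \cite{GW} ask whether the extra assumptions in the lower bound theorems of that paper can be dropped, at least if order intervals are weakly compact. Example~\ref{ex:c0} shows that they cannot, even for norm compact intervals. The right condition concerns bounded positive sequences with $x_n\ge ax_k$ for some $a>0$ and all $k<n$. An AN--space satisfies the lower bound theorem on all of its subcones if and only if all such sequences are relatively weakly compact (Theorem~\ref{thm:optimal}).

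\subsubsection*{(3) Banach lattices}
The lower bound theorem holds on $c_0$ and on $\ell^1$, but it fails on $c_0\oplus\ell^1$. It holds on every closed sublattice of a Banach lattice $X$ if and only if $X$ is a KB-space or both $X$ and $X'$ have order continuous norm (Theorem~\ref{thm:lattices}).

\subsubsection*{Organisation of the paper}
Section~\ref{sec:prelim} fixes the terminology. The convergence results are proved in Section~\ref{sec:main} and their converses in Section~\ref{sec:optimal}. The appendix separates our hypotheses by two examples. The second of them shows that the characterisation in~(2) does not extend to arbitrary ordered Banach spaces; in that generality our necessary and our sufficient conditions differ.

\section{Preliminaries and basic terminology}\label{sec:prelim}

\subsection{Preliminaries}

Throughout, $X$ is a real Banach space ordered by a closed, generating and normal cone $X_+$. We use the following standard facts, see \cite[Chapter~2]{AT} and \cite[Chapter~V]{Sch}. After an equivalent renorming, $0\le x\le y$ implies $\|x\|\le\|y\|$. There is a constant $\kappa$ such that each element $z$ of $X$ or of $X'$ is a difference of two positive elements of norm at most $\kappa\|z\|$. An increasing sequence with a weakly convergent subsequence converges in norm.

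A \emph{subcone} is a closed convex cone $C\subseteq X_+$. We write $x\le_C y$ for $y-x\in C$, and $X_C$ for the closure of $C-C$. The main case is $C=X_+$; other subcones are needed to express optimality.

Let $J=\N_0$ or $J=[0,\infty)$. A \emph{semigroup on $C$} is a \emph{bounded} operator semigroup $\T=(T_t)_{t\in J}$ on $X_C$ which leaves $C$ invariant. No continuity in $t$ is required, except that $\T$ is taken to be discrete or strongly continuous whenever its Ces\`aro means $A_t$ occur. It is \emph{mean ergodic} if $A_t$ converges strongly. By the mean ergodic theorem \cite[Section~2.1]{Kre}, if $A_tx$ has a weak cluster point as $t\to\infty$, then it converges in norm to a fixed point of $\T$.

\subsection{Basic terminology: lower bounds}

\begin{definition}
Let $\T$ be a semigroup on $C$ and let $f,h\in C$. We call $h$ a \emph{lower bound} of $f$ if there are $r(t)\in C$ with $r(t)\to0$ and
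\[
h\le_C T_tf+r(t)\qquad\text{for all }t.
\]
Replacing $T_t$ by $A_t$ defines \emph{mean lower bounds}. A (mean) lower bound is \emph{universal} if it is non-zero and serves for all $f\in C$ of norm $1$. We consider the conditions:
\begin{enumerate}
\item[(L)] There is $\beta>0$ such that each $f\in C$ has a lower bound of norm at least $\beta\|f\|$.
\item[(ML)] The same holds with mean lower bounds.
\end{enumerate}
The cone $C$ has the \emph{lower bound property} if, for both choices of $J$ and all semigroups on $C$, (L) implies strong convergence and (ML) implies mean ergodicity. If $C=X_+$, we attribute this property to $X$.
\end{definition}

For $C=X_+$, a vector $h\ge0$ is a lower bound of $f$ exactly when $\dist(T_tf-h,X_+)\to0$ \cite[Proposition~2.2.2]{GW}. So (L) is then the lower bound hypothesis of \cite[Theorem~4.4.5]{GW}.

\subsection{Geometric conditions}

For $x''\in X''_+$ put $I(x'')=\{x\in X:0\le x\le x''\}$. Call a sequence $(x_n)$ in $X_+$ \emph{quasi-increasing} if there is $a>0$ with $ax_k\le x_n$ for all $k<n$. The following conditions are invariant under equivalent renorming.
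\begin{enumerate}
\item[(W)] $I(x'')$ is weakly compact for each $x''\in X''_+$.
\item[(D)] Each $x''\in X''_+$ lies in the weak$^*$ closure of $I(x'')$.
\item[(Q)] Each norm bounded quasi-increasing sequence has a weakly convergent subsequence.
\item[(U)] $\inf\{\|x_1+\dots+x_n\|:x_i\in C,\ \|x_i\|\ge1\}\to\infty$ as $n\to\infty$.
\end{enumerate}
The first three concern $X$. The last concerns a subcone $C$, and it holds for every subcone of an AN--space.

\begin{proposition}\label{prop:geometry}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If the order intervals of $X$ are weakly compact and there is a positive projection of $X''$ onto $X$, then {\rm(W)} holds. This applies if $X$ is a projection band in $X''$.
\item {\rm(W)} implies {\rm(Q)}, and {\rm(Q)} implies that norm bounded increasing sequences converge.
\item {\rm(D)} holds for Banach lattices $X$ such that $X$ and $X'$ have order continuous norm, and for the self-adjoint compact operators on a Hilbert space.
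\end{enumerate}
\end{proposition}
\begin{proof}
(a) If $P$ is the projection, then $I(x'')$ is a closed convex subset of $[0,Px'']$. Projection bands in the bidual have weakly compact order intervals by \cite[Proposition~2.1.6]{GW}.

(b) If $x''$ is a weak$^*$ cluster point of a bounded quasi-increasing sequence $(x_n)$, then $ax_k\in I(x'')$ for all $k$. For the second claim, note that increasing sequences in $X_+$ are quasi-increasing.

(c) In the lattice case all bounded functionals on $X$ and on $X'$ are order continuous. By Nakano's theorem \cite[Theorem~1.70]{AB}, $X$ is then order dense in $X''$, so $I(x'')$ increases to $x''$. In the operator case $x''$ is a bounded positive operator $b$, and $b^{1/2}pb^{1/2}$ increases to $b$ as $p$ runs through the finite rank orthogonal projections.
\end{proof}

\section{Lower bound theorems}\label{sec:main}

\subsection{The main result}

\begin{theorem}\label{thm:main}
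Let $X$ be an ordered Banach space with generating and normal cone.
\begin{enumerate}[label=(\alph*)]
\item If $X$ satisfies {\rm(W)}, then every subcone has the lower bound property.
\item If $X$ satisfies {\rm(Q)}, then every subcone satisfying {\rm(U)} has the lower bound property.
\item If $X$ satisfies {\rm(D)}, then $X$ has the lower bound property.
\end{enumerate}
\end{theorem}

Before turning to the proof we record what Proposition~\ref{prop:geometry} makes of this.

\begin{corollary}
A bounded positive semigroup on $X$ converges strongly if it satisfies {\rm(L)}, and is mean ergodic if it satisfies {\rm(ML)}, in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item $X$ is a projection band in its bidual; for instance, $X$ is reflexive, a KB-space, or the self-adjoint part of the predual of a von Neumann algebra.
\item $X$ is an AN--space with {\rm(Q)}.
\item $X$ is $c_0$ or the space of self-adjoint compact operators on a Hilbert space.
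\end{enumerate}
\end{corollary}

Each of the cases (a) and (b) contains \cite[Theorem~4.4.5]{GW} and covers strictly more spaces; for (b) see Example~\ref{ex:QnotW}.

For the rest of this section fix a semigroup $\T$ on a subcone $C$. Starting from a monotone norm and passing to $\sup_t\|T_tx\|$ on $X_C$, we may assume that \emph{all $T_t$ are contractions and that $0\le_Cx\le_Cy$ implies $\|x\|\le\|y\|$}. The constants $\beta$ and $\kappa$ refer to this norm. Since $C$ is total in $X_C$, convergence need only be checked on $C$.

\subsection{Splitting an orbit}

Let $E=C-C$. For $x\in E$ put
\[
\rho(x)=\inf\{\|r\|:r\in C,\ x+r\in C\}.
\]
Let $\A$ be the commutative semigroup generated by $\id$ and the Ces\`aro means. Then $\rho$ is finite and sublinear, and $\rho(Bx)\le\rho(x)$ for $B\in\A$. For $x,y\in E$ write
\[
x\prec y\quad\text{if}\quad\rho(A_ty-x)\to0.
\]
For $h,f\in C$, the relation $h\prec f$ says that $h$ is a mean lower bound of $f$. Relations of this kind can be added and multiplied by positive scalars. Moreover, $\tilde x\le_Cx\prec y\le_C\tilde y$ implies $\tilde x\prec\tilde y$.

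\begin{lemma}\label{lem:basic}
Let $B\in\A$ and $x,y\in E$.
\begin{enumerate}[label=(\alph*)]
\item Both $\|A_t(x-Bx)\|$ and $\rho(\pm A_t(x-Bx))$ tend to $0$.
\item If $x\prec y$, then $Bx\prec y$ and $x\prec By$.
\item Under {\rm(ML)} we have $\|Bf\|\ge\beta\|f\|$ for all $f\in C$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By linearity and telescoping we may take $x\in C$ and $B=A_s$. Then $A_t(x-Bx)=(v-T_tv)/t$, where $v=\frac1s\int_0^s\int_0^\sigma T_\tau x\,d\tau\,d\sigma\in C$. In discrete time the integrals are replaced by sums.

(b) We have $\rho(A_ty-Bx)\le\rho(A_t(y-By))+\rho(A_ty-x)$ and $\rho(A_tBy-x)\le\rho(A_t(By-y))+\rho(A_ty-x)$.

(c) Choose $h\in C$ with $h\prec f$ and $\|h\|\ge\beta\|f\|$. Then $h\prec Bf$, and monotonicity of the norm gives $\|h\|\le\|Bf\|$.
\end{proof}

We shall repeatedly remove lower bounds from an orbit. This idea comes from the proofs of \cite[Theorem~4.4]{GG} and \cite[Theorem~4.4.1]{GW}, where additivity of the norm controls the remainder.

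Let $\cS$ be $\A$ or $\{T_t:t\in J\}$. Suppose that to each $g\in C$ a vector $h(g)\in C$ is assigned such that $\inf_{S\in\cS}\dist(Sg-h(g),C)=0$. Given $f\in C$ and $\eps>0$, start with $g_0=f$. Put $h_n=h(g_{n-1})$ and choose $S_n\in\cS$, $g_n\in C$ and $e_n\in X_C$ with
\[
S_ng_{n-1}+e_n=h_n+g_n,\qquad\|e_n\|\le2^{-n}\eps.
\]
By induction,
\begin{equation}\label{eq:split}
S_n\cdots S_1f+r_n=u_n+g_n,
\end{equation}
where
\[
u_n=\sum_{k=1}^nS_n\cdots S_{k+1}h_k,\qquad r_n=\sum_{k=1}^nS_n\cdots S_{k+1}e_k.
\]
In particular $\|r_n\|\le\eps$ and $\|u_n\|\le\|f\|+\eps$. If $\cS=\A$ and $h(g)\prec g$ for all $g$, we can take $e_n\in C$, and then $r_n\in C$.

The first application extends the discrete case of \cite[Corollary~4.4.3]{GW}.

\begin{proposition}\label{prop:tauber}
Let $J=\N_0$ and let $\T$ be mean ergodic and satisfy {\rm(L)}. Assume that norm bounded increasing sequences in $X$ converge, or that $C=X_+$ and order bounded increasing sequences converge. Then $\T$ converges strongly.
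\end{proposition}
\begin{proof}
Let $P$ be the mean ergodic projection. Let $h$ be a lower bound of $g\in C$ with $\|h\|\ge\beta\|g\|$. The set $\{x\in C:\dist(T_tg-x,C)\to0\}$ is closed, convex and $\T$-invariant, so it contains $h(g):=Ph$. Averaging shows that (ML) holds with the same $\beta$. Hence $\|h(g)\|\ge\beta^2\|g\|$ by Lemma~\ref{lem:basic}(c).

Form \eqref{eq:split} with $\cS=\{T_t\}$. The vectors $u_n=h_1+\dots+h_n$ are fixed points and form a norm bounded increasing sequence. If $C=X_+$, choose positive $e_k'\ge e_k$ with $\|e_k'\|\le\kappa\|e_k\|$. Applying $P$ to \eqref{eq:split} then gives the order bound $u_n\le Pf+P\sum_ke_k'$.

Under either assumption $(u_n)$ converges. So $h_n\to0$, and therefore $g_n\to0$. Thus $\|T_sf-u_n\|<2\eps$ for some $s$ and $n$. This persists for all later times, so $(T_tf)$ is Cauchy.
\end{proof}

\subsection{Mean ergodicity via the bidual}

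The first paragraph of the next proof adapts \cite[Lemma~4.4.4]{GW}.

\begin{proposition}\label{prop:W}
If $X$ satisfies {\rm(W)} and $\T$ satisfies {\rm(ML)}, then $\T$ is mean ergodic.
\end{proposition}
\begin{proof}
Let $g\in C$ and choose $h\in C$ with $h\prec g$ and $\|h\|\ge\beta\|g\|$. Let $x''$ be a weak$^*$ cluster point of $A_tg$ as $t\to\infty$. For every $s$ we have $A_sh\prec g$, and so $A_sh\in I(x'')$. Hence $A_sh$ converges to a fixed point $h(g)\in C$. It satisfies $\|h(g)\|\ge\beta^2\|g\|$ and $\dist(A_tg-h(g),C)\to0$.

Form \eqref{eq:split} with $\cS=\A$. The fixed points $u_n=h_1+\dots+h_n$ converge by Proposition~\ref{prop:geometry}(b), so $g_n\to0$. Hence $\|Bf-u_n\|<2\eps$ for some $B\in\A$ and some $n$. Lemma~\ref{lem:basic}(a) yields $\limsup_t\|A_tf-u_n\|\le2\eps$. Thus $(A_tf)$ is Cauchy.
\end{proof}

\begin{proposition}\label{prop:D}
Let $X$ satisfy {\rm(D)}. Then its order intervals are weakly compact, and every semigroup on $X_+$ with {\rm(ML)} is mean ergodic.
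\end{proposition}
\begin{proof}
By (D), each $x''\in X''_+$ is the pointwise supremum of $I(x'')$ on $X'_+$. It is therefore weak$^*$ lower semicontinuous on $X'_+$. Let $\Omega$ be the positive part of the dual unit ball. An element of $X''$ which is weak$^*$ continuous on $\Omega$ belongs to $X$. Indeed, by compactness it is continuous on $\kappa(\Omega-\Omega)$, which contains the unit ball, and the Krein--\v{S}mulian theorem applies.

If $0\le x''\le x\in X$, then $x''$ and $x-x''$ are both lower semicontinuous on $\Omega$, so $x''\in X$. Thus the order intervals of $X$ are weak$^*$ compact in $X''$, which proves the first claim.

Now assume (ML). Let $K$ be the weak$^*$ compact convex set of $\T$-invariant positive functionals of norm at most $\kappa$. Given $g\ge0$, take $0\le h\prec g$ with $\|h\|\ge\beta\|g\|$, and $\chi\in X'_+$ with $\|\chi\|\le\kappa$ and $\chi(h)\ge\|h\|$. A weak$^*$ cluster point $\phi$ of $A_t'\chi$ lies in $K$ and satisfies $\phi(g)\ge\beta\|g\|$. It follows that
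\begin{equation}\label{eq:dominate}
\beta\Omega\subseteq K-X'_+.
\end{equation}
For otherwise some $g\in X$ strictly separates a point $\beta\psi$, $\psi\in\Omega$, from the weak$^*$ closed convex set on the right. This forces $g\ge0$ and $\beta\psi(g)>\max_{\phi\in K}\phi(g)\ge\beta\|g\|$, which is absurd.

Let $f\ge0$ and let $x''$ be a weak$^*$ cluster point of $A_tf$. Then $x''(\phi)=\phi(f)$ for $\phi\in K$. Consider a weak$^*$ convergent net $\psi_i\to\psi$ in $\Omega$ for which $x''(\psi_i)$ converges. By \eqref{eq:dominate} there are $\phi_i\in K$ with $\phi_i\ge\beta\psi_i$, and we may assume $\phi_i\to\phi\in K$. Lower semicontinuity gives
\[
\phi(f)-\beta x''(\psi)\le\liminf_ix''(\phi_i-\beta\psi_i)=\phi(f)-\beta\lim_ix''(\psi_i).
\]
So $x''$ is also upper semicontinuous on $\Omega$. Hence $x''\in X$, and $A_tf$ converges.
\end{proof}

\subsection{Mean ergodicity via quasi-increasing sequences}

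To use (Q) we must show that an orbit dominates a fixed fraction of \emph{its own} earlier averages, although (ML) says nothing about the location of the lower bounds. We first prove a dual form of this.

\begin{lemma}\label{lem:functionals}
Assume {\rm(U)} and {\rm(ML)}. There is $\alpha\in(0,1]$ with the following property. Let $\phi,\psi$ be $\A$-invariant linear functionals on $E$ with $0\le\phi(x),\psi(x)\le\|x\|$ for $x\in C$. If $\phi(h)\le\psi(g)$ whenever $h\prec g$, then $\alpha\phi\le\psi$ on $C$.
\end{lemma}
\begin{proof}
By (U) there is $N$ such that any sum of $N$ vectors in $C$, each of norm at least $\beta^2/16$, has norm greater than $2$. Put $\alpha=1/(32N)$ and $q=\alpha\phi-\psi$. Let $\sigma\ge0$ be the least number with
\[
q(x)\le\sigma\sqrt{\phi(x)\|x\|}\qquad(x\in C).
\]
It exists because $q(x)\le\phi(x)\le\|x\|$. We show that $\sigma=0$.

Let $f\in C$ with $\|f\|=1$ and $q(f)>0$, and let $0<\eps<1$. Form \eqref{eq:split} with $\cS=\A$, the mean lower bounds from (ML), and errors in $C$. By Lemma~\ref{lem:basic}(c), the $k$-th summand of $u_N$ has norm at least $\beta^2\|g_{k-1}\|$. As $\|u_N\|\le2$, there is $n<N$ with $\|g_n\|<1/16$.

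Invariance and \eqref{eq:split} give $\phi(g_k)\le\phi(f)+\eps$ and $\psi(g_k)\le\psi(f)+\eps$ for all $k$. Hence
\[
\phi(u_n)=\sum_{k=1}^n\phi(h_k)\le\sum_{k=1}^n\psi(g_{k-1})\le N(\psi(f)+\eps).
\]
Since $\|u_n\|\le2$ and $-q(r_n)\le\eps$, we obtain
\[
q(f)=q(u_n)+q(g_n)-q(r_n)\le\sigma\sqrt{2N(\psi(f)+\eps)}+\frac\sigma4\sqrt{\phi(f)+\eps}+\eps.
\]
From $q(f)>0$ we have $2N\psi(f)<\phi(f)/16$. Letting $\eps\to0$ yields $q(f)\le\frac\sigma2\sqrt{\phi(f)}$. This is trivial when $q(f)\le0$, so minimality gives $\sigma\le\sigma/2$.
\end{proof}

\begin{lemma}\label{lem:self}
Assume {\rm(U)} and {\rm(ML)}, and let $\alpha$ be as above. For all $f\in C$ and $\eta>0$ there are $B\in\A$ and $r,r'\in C$ with $\|r\|+\|r'\|<\eta$ and
\[
\alpha Bf-r\prec f+r'.
\]
\end{lemma}
\begin{proof}
For $x,y\in E$ define
\[
p(x,y)=\inf\{\|r\|+\|r'\|:r,r'\in C,\ Bx-r\prec y+r'\text{ for some }B\in\A\}.
\]
If $B_ix_i-r_i\prec y_i+r_i'$ for $i=1,2$, then Lemma~\ref{lem:basic}(b) gives
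\[
B_1B_2(x_1+x_2)-B_2r_1-B_1r_2\prec y_1+y_2+r_1'+r_2'.
\]
So $p$ is sublinear. For $x\in C$ we have
\[
p(-x,0)=p(0,x)=0,\qquad p(x,0)\le\|x\|,\qquad p(0,-x)\le\|x\|;
\]
in particular $p$ is finite. Lemma~\ref{lem:basic}(a) shows that $p(x-Bx,0)=p(0,x-Bx)=0$ for all $x\in E$ and $B\in\A$. Finally, $p(h,g)=0$ if $h\prec g$.

By the Hahn--Banach theorem there are linear functionals $\phi,\psi$ on $E$ such that $\phi(x)-\psi(y)\le p(x,y)$ on $E\times E$, with equality at $(\alpha f,f)$. The properties of $p$ just listed show that they satisfy the assumptions of Lemma~\ref{lem:functionals}. Hence $p(\alpha f,f)=\alpha\phi(f)-\psi(f)\le0$.
\end{proof}

We now absorb the errors by summing them, as in \cite[Lemma~2.2.6]{GW}. The errors $r'$ have orbits of their own, so the summation has to be iterated.

\begin{proposition}\label{prop:Q}
If {\rm(Q)}, {\rm(U)} and {\rm(ML)} hold, then $\T$ is mean ergodic.
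\end{proposition}
\begin{proof}
(1) Let $g\in C$ and $\delta>0$. Apply Lemma~\ref{lem:self} with $\eta=2^{-k}\delta$ for $k\ge1$, and let $g^\sharp$ be the sum of the resulting vectors $r'$. Then $g^\sharp\in C$ and $\|g^\sharp\|\le\delta$. Moreover, the relation $\alpha Bg-r\prec g+g^\sharp$ can be achieved with $B\in\A$ and $r\in C$ of arbitrarily small norm.

(2) Let $f\in C$ and $\eps>0$. Put $f_0=f$ and $f_{j+1}=f_j^\sharp$, with $\|f_{j+1}\|\le2^{-j-1}\eps$. The vector $F=\sum_jf_j\in C$ satisfies $\|F-f\|\le\eps$. Since $\eps$ is arbitrary, it suffices to prove that $A_tF$ converges.

Given $\eta>0$, choose $m$ with $\|\sum_{j>m}f_j\|<\eta$. For $j\le m$ choose relations $\alpha B_jf_j-r_j\prec f_j+f_{j+1}$ with $\sum_j\|r_j\|<\eta$. Apply the product of the remaining $B_i$ to the left side of the $j$-th relation, and add. With $B=B_0\cdots B_m$ we get $\alpha BF-r\prec2F$ for some $r\in C$ with $\|r\|<2\eta$.

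Put $a=\alpha/2$. Divide the last relation by $2$, apply $A_t$ to its left side, and use $\rho(A_tBF-A_tF)\to0$. For every sufficiently large $t$ this gives $v(t)\in C$ with $\|v(t)\|<2\eta$ and $aA_tF-v(t)\prec F$.

(3) We can therefore choose, recursively, times $t_n\to\infty$ and vectors $v_n,v_{k,n}\in C$ for $k<n$, with $\|v_n\|+\sum_{k<n}\|v_{k,n}\|\le2^{-n}$ and
\[
aA_{t_n}F-v_n\prec F,\qquad aA_{t_k}F-v_k\le_CA_{t_n}F+v_{k,n}.
\]
Let $v$ be the sum of all $v_n$ and $v_{k,n}$, and put $x_n=A_{t_n}F+2v$. As $2a\le1$, we have $ax_k\le x_n$ for $k<n$. By (Q), $(A_{t_n}F)$ has a weakly convergent subsequence. So $A_tF$ converges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The assertions about (ML) are Propositions~\ref{prop:W}, \ref{prop:Q} and~\ref{prop:D}. Assume (L). If $J=\N_0$, then (ML) holds, so $\T$ is mean ergodic. It converges by Proposition~\ref{prop:tauber}, whose assumption follows from Proposition~\ref{prop:geometry}(b) in cases (a) and (b), and from the weak compactness of order intervals in case (c).

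If $J=[0,\infty)$, the discrete case shows that $(T_{ns})_{n\in\N_0}$ converges strongly for every $s>0$. A bounded semigroup with this property converges strongly, by \cite[Theorem~2.1(a)]{GG}.
\end{proof}

\section{Optimality of the hypotheses}\label{sec:optimal}

\subsection{Compact order intervals are not sufficient}

The following example settles both questions in each of Open Problems 4.4.7, 4.5.3 and 4.5.6 of \cite{GW}.

\begin{example}\label{ex:c0}
\emph{There is an AN--space with norm compact order intervals which carries, for each $\theta\in(0,1)$ and both choices of $J$, a Markov semigroup that has a universal lower bound of norm $1-\theta$, has no non-zero fixed point, and is not mean ergodic.}

Give $X=c_0(\N_0)$ the supremum norm and the cone
\[
X_+=\{x:0\le x_n\le x_0\text{ for all }n\ge1\}.
\]
On this cone $\|x\|=x_0$, so the norm is additive. The cone is generating because $x=(x^++\|x\|e_0)-(x^-+\|x\|e_0)$, where $x^\pm$ are taken coordinatewise. Each $y\in[0,x]$ satisfies $0\le y_n\le x_n$ for all $n$, so order intervals are compact. Define
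\[
(T_tx)_0=x_0,\qquad(T_tx)_n=e^{-t/n}x_n+(1-e^{-t/n})\theta x_0\quad(n\ge1).
\]
This is a norm continuous positive semigroup. It is Markov, that is, it preserves the norm on $X_+$.

Let $x\in X_+$ with $x_0=1$. Then $\eps(t):=\sup_{n\ge1}e^{-t/n}x_n\to0$, and $0\le(T_tx)_n\le\theta+\eps(t)$ for $n\ge1$. Hence
\[
(1-\theta)e_0\le T_tx+\eps(t)e_0.
\]
So $(1-\theta)e_0$ is a universal lower bound, and also a universal mean lower bound. A fixed point of $T_1$ satisfies $x_n=\theta x_0$ for all $n\ge1$ and therefore vanishes. Since $(A_te_0)_0=1$, the means $A_te_0$ do not converge.
\end{example}

Part of the conclusion does survive on every AN--space. The averaging in the following proof is in the spirit of the zero--two law \cite{OS}.

\begin{proposition}
Let $C$ satisfy {\rm(U)} and let $\T$ be a semigroup on $C$ with {\rm(L)}. Then $T_{t+s}-T_t\to0$ strongly as $t\to\infty$, for every $s\in J$.
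\end{proposition}
\begin{proof}
Renorm as in Section~\ref{sec:main} and let $G=\frac1m\sum_{j<m}T_{js}$. If $h$ is a lower bound of $g$, then so is $Gh$, and $h$ is a lower bound of $GT_tg$. The latter fact gives $\|GT_tg\|\ge\beta\|g\|$ on $C$.

Form \eqref{eq:split} with $\cS=\{T_t\}$ and $h(g)=Gh$, where $h$ comes from (L). Then $u_n=Gv_n$ with $v_n\in C$ and $\|v_n\|\le(\|f\|+\eps)/\beta$. The $k$-th summand of $u_n$ has norm at least $\beta^2\|g_{k-1}\|$, so $\inf_n\|g_n\|=0$ by (U). Thus $\|T_tf-Gv_n\|<2\eps$ for some $t$ and $n$. For this and all later $t$,
\[
\|T_{t+s}f-T_tf\|\le4\eps+\frac{2(\|f\|+\eps)}{\beta m}.
\]
Since $\eps$ and $m$ are arbitrary, the claim follows.
\end{proof}

\subsection{Necessity of condition (Q)}

\begin{theorem}\label{thm:optimal}
For an ordered Banach space $X$ with generating and normal cone, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
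\item $X$ satisfies {\rm(Q)}.
\item Every subcone satisfying {\rm(U)} has the lower bound property.
\item On every subcone, each semigroup with a universal lower bound converges strongly.
\item On every subcone, each semigroup with a universal mean lower bound is mean ergodic.
\end{enumerate}
In particular, all subcones of an AN--space have the lower bound property if and only if the space satisfies {\rm(Q)}.
\end{theorem}

Basic sequences were used to construct non-ergodic operators and semigroups in \cite{FLW,Mu}, and affine maps without fixed points in \cite{DJP}. We follow this approach; the additional task is to produce an invariant cone and a lower bound.

\begin{proof}
(i)$\Rightarrow$(ii) is Theorem~\ref{thm:main}(b).

(ii)$\Rightarrow$(iii),(iv). Let $h$ be a universal (mean) lower bound and $x_1,\dots,x_n\in C$. Then $(\sum_i\|x_i\|)h$ is a (mean) lower bound of $\sum_ix_i$. For a monotone norm this gives
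\[
\|h\|\sum_i\|x_i\|\le\sup_t\|T_t\|\cdot\Big\|\sum_ix_i\Big\|.
\]
So $C$ satisfies (U), and (ii) applies.

Now suppose that (i) fails. We refute (iii) and (iv), for either choice of $J$. Let $(x_n)_{n\ge0}$ be bounded and quasi-increasing, without weakly convergent subsequence. By the Kadec--Pe{\l}czy\'nski theorem \cite[Theorem~1.5.6]{AK}, a bounded sequence without weakly convergent subsequence has a basic subsequence. So we may assume that $(x_n)$ is a basis of its closed span $Y$.

Choose $\phi\in X'_+$ with $\phi(x_0)>0$. The numbers $\phi(x_n)$ are bounded and bounded away from $0$. After rescaling we have $\phi(x_n)=1$ for all $n$, and there is $a\in(0,1)$ with $ax_k\le x_n$ for all $k\le n$. Let $C$ be the closed convex cone generated by
\[
x_n-ax_k\qquad(0\le k\le n).
\]
This subcone contains each $x_n$, so $X_C=Y$. Its generators are bounded and $\phi$ takes the value $1-a$ on them. Hence $\phi(f)\ge\delta\|f\|$ on $C$ for some $\delta>0$.

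Let $P_m$ be the basis projection onto the span of $x_0,\dots,x_m$, and put
\[
R_my=(\id-P_m)y+\phi(P_my)x_m\qquad(y\in Y).
\]
These operators are uniformly bounded, and $R_mx_n=x_{\max(m,n)}$. Thus $R_0=\id$, $R_mR_n=R_{\max(m,n)}$ and $\phi\circ R_m=\phi$. Inspection of the generators shows that $R_m$ and $\id-P_m$ leave $C$ invariant.

Define probability vectors $(p_m(t))_{m\ge0}$ by $\sum_{j\le m}p_j(t)=e^{-t/(m+1)}$, and set
\[
T_t=\sum_{m\ge0}p_m(t)R_m.
\]
The distribution function of the maximum of two independent random variables is the product of their distribution functions, so $T_sT_t=T_{s+t}$. We have obtained a norm continuous semigroup on $C$.

For $f\in C$, both $R_mf$ and $R_mf-\phi(P_mf)x_m$ lie in $C$. Hence $R_mf\ge_Ca\,\phi(P_mf)^+x_0$, and
\[
T_tf\ge_Ca\,b(t)x_0,\qquad b(t)=\sum_mp_m(t)\phi(P_mf)^+.
\]
Each $p_m(t)$ tends to $0$, so $b(t)\to\phi(f)\ge\delta\|f\|$. Therefore $a\delta x_0$ is a universal lower bound and a universal mean lower bound.

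On the other hand, $P_jR_m=0$ for $m>j$, so $P_jT_tx_0\to0$ for each $j$. The only possible limit of $A_tx_0$ is thus $0$, whereas $\phi(A_tx_0)=1$. The semigroup is not mean ergodic, and so it is not strongly convergent.
\end{proof}

\subsection{Banach lattices}

\begin{theorem}\label{thm:lattices}
For a Banach lattice $X$ the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item Every closed sublattice of $X$ has the lower bound property.
\item No closed sublattice of $X$ is lattice isomorphic to $c$, $C[0,1]$ or $c_0\oplus\ell^1$.
\item $X$ is a KB-space, or both $X$ and $X'$ have order continuous norm.
\end{enumerate}
\end{theorem}

We first treat the three lattices in (ii).

\begin{examples}\label{ex:three}
For both choices of $J$, the following bounded positive semigroups satisfy (L) but are not mean ergodic.

(a) On $c_0\oplus\ell^1$, with the maximum norm, let $T(x,y)=(x+y,Sy)$, where $S$ is the right shift. The powers
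\[
T^n(x,y)=\Big(x+\sum_{k<n}S^ky,\ S^ny\Big)
\]
have norm at most $2$. If $(x,y)\ge0$, then $h=(x+\sum_{k<m}S^ky,0)$ is dominated by $T^n(x,y)$ for all $n\ge m$, and $\|h\|\ge\frac12\|(x,y)\|$ for large $m$. The same lower bounds serve for $e^{t(T-\id)}$. Both semigroups preserve $\sum_jy_j$, while their fixed points have $y=0$.

(b) Write the elements of $c$ as sequences of pairs $x_j\in\R^2$, $j\ge1$. Let $P$ be the projection $(\xi,\eta)\mapsto\frac{\xi+\eta}3(1,2)$ and put
\[
(T_tx)_j=e^{-t/j}x_j+(1-e^{-t/j})Px_j.
\]
For $x\ge0$ choose $j$ with $\|x_j\|_\infty\ge\|x\|/2$. The sequence with $j$-th pair $Px_j$ and zeros elsewhere is a lower bound of norm at least $\|x\|/3$. The means of the constant sequence $1$ converge coordinatewise to $(\frac23,\frac43,\frac23,\frac43,\dots)\notin c$.

(c) On $C[-1,1]$ let $Pf$ be the even part of $f$, and put
\[
T_tf(s)=e^{-t(1-|s|)}f(s)+(1-e^{-t(1-|s|)})Pf(s).
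\]
Let $f\ge0$ and let $0\le\chi\le1$ be continuous with compact support in $(-1,1)$. Then $\chi Pf$ is a lower bound of $f$, of norm at least $\|f\|/3$ for suitable $\chi$. For $f(s)=s$ the means converge pointwise to a discontinuous function.
\end{examples}

We use three classical facts \cite[Theorems~2.4.2, 2.4.12 and~2.4.14]{MN}. The norm of $X$ is order continuous if and only if order bounded disjoint sequences tend to $0$. The lattice $X$ is a KB-space if and only if it has no sublattice isomorphic to $c_0$. The norm of $X'$ is order continuous if and only if $X$ has no sublattice isomorphic to $\ell^1$.

The functional calculus in the next proof is used in a similar way in \cite[proof of Theorem~C]{AMRT}, which concerns sublattices of $C[0,1]$.

\begin{lemma}\label{lem:notoc}
A Banach lattice whose norm is not order continuous has a closed sublattice isomorphic to $c$ or to $C[0,1]$.
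\end{lemma}
\begin{proof}
Choose disjoint $u_n\in[0,u]$ with $\|u_n\|\ge\delta>0$, and put $b=\delta/(2\|u\|)$. Identify the ideal generated by $u$ with a space $C(K)$ so that $u=1$. For each $n$, the map $g\mapsto g\circ u_n$ is a bounded lattice homomorphism from $C[0,1]$ to $X$.

Assume that $X$ has no sublattice isomorphic to $C[0,1]$, and fix $n$. The functions supported in any given non-degenerate interval contain a lattice copy of $C[0,1]$, so the homomorphism is not bounded below on them. Recursively we find non-degenerate closed intervals $(0,b)\supseteq I_1\supseteq I_2\supseteq\cdots$ and functions $g_k\ge0$ with $g_k\ge1$ on $I_k$ and $\|g_k\circ u_n\|\le2^{-k}$.

Let $\chi_k$ be the continuous function which is $0$ to the left of $I_k$, affine on $I_k$, and $1$ to its right. Then $|\chi_l-\chi_k|\le g_k$ for $l\ge k$, and $\chi_k\wedge(1-\chi_k)\le g_k$. So $\chi_k\circ u_n$ converges in $X$ to a vector $w_n$ with $w_n\wedge(u-w_n)=0$. Also $w_n\ge(u_n-bu)^+$, whence $\|w_n\|\ge\delta/2$.

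Each $w_n$ lies in the closed ideal generated by $u_n$, so the $w_n$ are disjoint. Map a sequence $(\xi_n)$ which equals $\xi$ for $n>m$ to
\[
\sum_{n\le m}\xi_nw_n+\xi\Big(u-\sum_{n\le m}w_n\Big).
\]
This is a lattice homomorphism, and the image has norm between $\frac\delta2\sup|\xi_n|$ and $\|u\|\sup|\xi_n|$. It extends to a lattice embedding of $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattices}]
(i)$\Rightarrow$(ii) follows from Examples~\ref{ex:three}.

(ii)$\Rightarrow$(iii). By Lemma~\ref{lem:notoc} the norm of $X$ is order continuous. If (iii) fails, $X$ contains a disjoint positive sequence equivalent to the unit vector basis of $c_0$, and another one equivalent to that of $\ell^1$. For either sequence $(v_n)$ and every $x\ge0$ we have $v_n\wedge x\to0$. Given $\eps>0$, we can therefore pick $w_1,w_2,\dots$ alternately from the two sequences, with increasing indices, so that $\|w_i\wedge w_j\|\le4^{-j}\eps$ for $i<j$. The vectors
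\[
\tilde w_i=\Big(w_i-\sum_{j\ne i}w_i\wedge w_j\Big)^+
\]
are pairwise disjoint, and $\sum_i\|w_i-\tilde w_i\|\le\eps$. For small $\eps$, their odd and even terms are still equivalent to the bases of $c_0$ and $\ell^1$, respectively. They span a sublattice isomorphic to $c_0\oplus\ell^1$, contrary to (ii).

(iii)$\Rightarrow$(i). By the facts quoted above, both alternatives in (iii) pass to closed sublattices. KB-spaces are projection bands in their biduals, so they satisfy (W). The second alternative gives (D). Now apply Theorem~\ref{thm:main}.
\end{proof}

\appendix

\section{Two spaces with property (Q)}

The first example shows that part (b) of Theorem~\ref{thm:main} is not contained in part (a). The second shows that (U) cannot be omitted from part (b).

\begin{appexample}\label{ex:QnotW}
\emph{There is an AN--space which satisfies {\rm(Q)} but not {\rm(W)}.}

Order $\ell^1\oplus\ell^1$ by the cone of all $(x,y)$ such that $y\in\ell^1_+$ and
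\[
\sum_{j\ge m}x_j^-\le\frac12\sum_{j\ge m}y_j\qquad\text{for all }m.
\]
This closed cone contains the usual one. On it, $\|x\|_1+\|y\|_1\le3\psi(x,y)$ for $\psi(x,y)=\sum_j(x_j+y_j)$. So $\max\{|\psi(x,y)|,\frac13(\|x\|_1+\|y\|_1)\}$ is an equivalent norm which is additive on the cone. Since $(\frac12e_k,0)\le(0,e_n)$ for $k\le n$, condition (W) fails at any weak$^*$ cluster point of $((0,e_n))_n$.

Let $((x^n,y^n))_n$ be bounded and quasi-increasing with constant $a$. Coordinatewise we have $y^k\le y:=a^{-1}\liminf_ny^n\in\ell^1$. Pass to a subsequence with $x^n\to x\in\ell^1$ coordinatewise. By the definition of the cone and Fatou's lemma, both $\sum_{j\ge m}(x_j^k)^-$ and $\sum_{j\ge m}(x_j-ax_j^k)^-$ are at most $\sum_{j\ge m}y_j$. As $a(x_j^k)^+\le|x_j|+(x_j-ax_j^k)^-$, the subsequence has uniformly small tails. It is therefore relatively compact.
\end{appexample}

\begin{appexample}
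\emph{There is an ordered Banach space with generating and normal cone which satisfies {\rm(Q)} but does not have the lower bound property.}

(1) \emph{A Lorentz space.} Let $\omega(m)=1/(2-\log m)$ on $(0,1]$ and $\omega(0)=0$. This function is increasing and concave, and $\omega(m^2/8)\ge\omega(m)/3$. Let $Y$ be the Lorentz space on $(0,1)$ with
\[
\|f\|^2=\int_0^\infty\omega(\lambda\{f^2>s\})\,ds,
\]
where $\lambda$ is Lebesgue measure. As a Lorentz space with exponent $2$ and decreasing weight $\omega'$, it is a reflexive Banach lattice \cite{Lo}. It embeds continuously into $L^2$.

Let $Vf(s)=\int_0^sf$. For $h,f\in Y$ write $h\lhd f$ if $h\le f$ and $Vh\le V^2f$. Such pairs form a closed convex cone in $Y\times Y$. The relation persists if $h$ is decreased or $f$ is increased. We need two properties.

First, \emph{if $u\ge0$ and $au\lhd u$ for some $a>0$, then $u=0$}. Indeed, $0\le Vu\le a^{-n}V^{n+1}u\to0$.

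Second, \emph{each $f\ge0$ admits $0\le h\lhd f$ with $\|h\|\ge\|f\|/4$}. For $j\in\mathbb Z$ let $E_j=\{2^j\le f<2^{j+1}\}$ and $m_j=\lambda(E_j)$. Let $E_j^*$ be the rightmost part of $E_j$ of measure $m_j^2/8$. If $V1_{E_j^*}(s)>0$, then $\lambda(E_j\cap[0,s])\ge m_j/2$, so
\[
V^21_{E_j}(s)=\int_{E_j\cap[0,s]}(s-t)\,dt\ge\frac{m_j^2}8\ge V1_{E_j^*}(s).
\]
Thus $h=\sum_j2^j1_{E_j^*}$ satisfies $h\lhd f$. Subadditivity of $\omega$ gives $\|f\|^2\le\sum_j4^{j+1}\omega(m_j)$, whereas
\[
\|h\|^2\ge\frac34\sum_j4^j\omega(m_j^2/8)\ge\frac14\sum_j4^j\omega(m_j).
\]

(2) \emph{The ordered space.} Let $X=Y(\ell^1)$ be the Banach space of sequences $x=(x_j)_{j\ge0}$ in $Y$ with $\|x\|=\|\sum_j|x_j|\|_Y<\infty$. Finitely supported sequences are dense, since $Y$ has order continuous norm. Put $\tau_mx=\sum_{j\ge m}x_j$ and
\[
X_+=\Big\{x:\sum_{j\ge m}x_j^-\lhd\tau_mx\text{ for all }m\ge0\Big\}.
\]
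This closed convex cone contains all sequences with positive entries, so it is generating. Its elements satisfy
\begin{equation}\label{eq:tails}
\sum_{j\ge m}|x_j|\le3\tau_mx.
\end{equation}
In particular $\tau_0$ is positive and $\|x\|\le3\|\tau_0x\|$ on $X_+$, so the cone is normal.

(3) \emph{The semigroup.} The right shift $S$ is a positive isometry of $X$. Put $T_t=e^{t(S-\id)}$. Each coordinate of $T_tx$ tends to $0$ while $\tau_0T_tx=\tau_0x$, so this semigroup is not mean ergodic. Unimodality of the Poisson distribution gives
\[
\|T_t(\id-S)\|\le2\max_ne^{-t}t^n/n!\to0.
\]
Let $x\in X_+$ and $f=\tau_0x$. The vector $x-(f,0,\dots)$ lies in the closure of the range of $\id-S$, so $T_tx-T_t(f,0,\dots)\to0$. Take $h$ as in (1) and let $z=T_t(f,0,\dots)-(h/2,0,\dots)$. Only $z_0$ can have a negative part, and
\[
z_0^-\le h/2\lhd f/2\le f-h/2=\tau_0z.
\]
Hence $z\in X_+$. So $(h/2,0,\dots)$ is a lower bound of $x$ of norm at least $\|x\|/24$, and (L) holds.

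(4) \emph{Verification of {\rm(Q)}.} Let $(x^n)$ be bounded and quasi-increasing with constant $a$. Passing to a subsequence, we may assume that $\tau_mx^n\to u_m\ge0$ weakly in $Y$ for every $m$. Then $x_j^n\to y_j:=u_j-u_{j+1}$ weakly. By \eqref{eq:tails} and convexity, $\sum_{j<l}|y_j|\le3u_0$ for all $l$. So $y=(y_j)\in X$, and $u_m$ converges in norm to some $u\ge0$.

For $k<n$ and $m<l$, the vector $z=x^n-ax^k\in X_+$ satisfies
\[
\tau_lz-\tau_mz\le\sum_{j\ge m}z_j^-\lhd\tau_mz\le\tau_mx^n.
\]
The relation $\lhd$ is weakly closed. Letting first $n\to\infty$ and then $l\to\infty$ gives $u-u_m+a\tau_mx^k\lhd u_m$. Letting $k\to\infty$ and then $m\to\infty$ gives $au\lhd u$. Thus $u=0$.

Finally let $\Phi\in X'$. For $f\in Y_+$ put $\phi(f)=\sup\{|\Phi(z)|:\sum_j|z_j|\le f\}$. This map is additive: a sequence $z$ admissible for $f+g$ splits as $\frac f{f+g}z+\frac g{f+g}z$, and the reverse inequality follows by a choice of signs. So $\phi$ extends to an element of $Y'$. By \eqref{eq:tails},
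\[
\limsup_n|\Phi(x^n-y)|\le3\phi(u_m)+\phi\Big(\sum_{j\ge m}|y_j|\Big)
\]
for every $m$. The right side tends to $0$, so $x^n\to y$ weakly.
\end{appexample}

\end{document}
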